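# Which λ-terms have a finitary Taylor expansion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard introduced a finiteness structure on resource terms and proved that the Taylor expansion of every algebraic λ-term typable in System F is finitary. Pagani, Tasson and Vaux extended this to strongly normalizing terms and observed that the converse fails. We determine the finitary terms exactly: they are the terms along whose infinite β-reductions an explicit syntactic weight of the contracted redex tends to infinity. We deduce that Ehrhard's theorem holds for all terms whose reductions strongly converge, and for System F with guarded recursive types, which types a fixed-point combinator. We also show that the weight cannot be replaced by the depth, and that being finitary is $\Pi^0_3$-complete.

## 1. Introduction

Let $\mathcal T(M)$ be the set of resource terms in the Taylor expansion of a λ-term $M$ with sums. Let ${\uparrow}s$ be the set of resource terms having a reduct in which $s$ is a summand. We call $M$

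- **finitary** if $\mathcal T(M)\cap{\uparrow}s$ is finite for every $s$;
- **Taylor normalizable** if this holds for every normal $s$.

The first property is membership in Ehrhard's finiteness structure [E]. It guarantees that no infinite sum of coefficients appears, however the summands of the expansion are reduced. The second guarantees this only for the normal form.

### Previous results

- Ehrhard [E] proved that terms typable in System F are finitary.
- Pagani, Tasson and Vaux [PTV] proved that strongly normalizing terms are finitary. They characterized strong normalization by a different, smaller finiteness structure. They also noted, using $\Omega_3=(\lambda x.xxx)(\lambda x.xxx)$, that Ehrhard's structure does not characterize it.
- Pure terms are Taylor normalizable [ER]. Vaux [V] extended this weaker conclusion to the *hereditarily determinable* terms, which include the pure and the weakly normalizing terms.

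To my knowledge, strong normalization is the best known sufficient condition for Ehrhard's property, and no characterization of that property was known. Infinitary reduction has been related to Taylor expansion by Cerda and Vaux Auclair [CV], through a simulation theorem.

### New results

The *weight* of a β-step is the size of the smallest resource approximant that contains the contracted redex. It is read off the syntax (Section 2) and exceeds the depth of the redex.

**Theorem A.** *A term is finitary if and only if the weights tend to infinity in each of its infinite β-reductions. In that case, for each $k$, the number of steps of weight at most $k$ is bounded uniformly over all its reductions.*

Strong normalization is the case where the condition holds vacuously. More generally, call a term *strongly convergent* if the depths tend to infinity in each of its infinite reductions, following [KKSV]. By Theorem A, every such term is finitary.

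**Theorem B.** *Every term typable in System F with guarded recursive types (Section 5) is finitary.*

**Theorem C.** *There is a finitary pure λ-term with a reduction that contracts a redex at the root infinitely often.*

Thus the inclusions
$$\text{strongly normalizing}\subset\text{strongly convergent}\subset\text{finitary}\subset\text{Taylor normalizable}$$
are strict. The witnesses are $\Omega_3$, the term of Theorem C, and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

**Theorem D.** *The set of finitary terms and the set of Taylor normalizable terms are both $\Pi^0_3$-complete.*

So, unlike strong normalization, neither property is captured by a type system with recursively enumerable typability. We also give an exact criterion for Taylor normalizability (Proposition 7).

## 2. Definitions and the main theorem

### Terms

*Simple terms* are given by
$$M,N,P::=x\mid\lambda x.M\mid MQ,$$
where *sums* $Q,R,S$ are finite multisets of simple terms, written additively. We work up to α-conversion. We identify a simple term with a one-element sum, and write $N\in S$ when $N$ is a summand of $S$. A term is *pure* if each of its sums has one element.

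The expressions $\lambda x.S$ and $SQ$ are defined by linearity in $S$. With this convention, substitution $S[Q/x]$ is defined by the usual clauses. It is additive in $S$, and for fresh $y$ it satisfies
$$S[R/y][Q/x]=S[Q/x]\big[R[Q/x]/y\big].\tag{1}$$

These are the algebraic terms of [E] with their coefficients forgotten. Neither $\mathcal T$ nor typing depends on the coefficients. The support of the weighted Taylor expansion is contained in $\mathcal T(M)$, with equality for positive coefficients. So our sufficient conditions apply to arbitrary coefficients, and our characterizations describe the support exactly for positive ones. Reduction always refers to the term without coefficients. Ehrhard also requires $\mathcal T(M)$ to have finitely many free variables, which is automatic.

### Resource terms

*Resource terms* are $s,t,u::=x\mid\lambda x.s\mid sV$, where a *bag* $V=[v_1,\dots,v_n]$ is a finite multiset of resource terms. The size $|s|$ counts variable occurrences, abstractions and applications.

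Let $u\langle V/x\rangle$ be the set of terms obtained by replacing the free occurrences of $x$ in $u$ bijectively by the elements of $V$. It is empty if the two numbers differ. Write $t\mapsto t'$ if $t'$ is obtained by replacing a subterm $(\lambda x.u)V$ of $t$ by an element of $u\langle V/x\rangle$. Let $\ge$ be the reflexive and transitive closure of $\mapsto$. Then ${\uparrow}s=\{t:t\ge s\}$.

A step preserves the occurrences of free variables. If its bag has $n$ elements, then $|t|=|t'|+n+2$ and $n\le|t'|$. Hence
$$|t'|<|t|\le2|t'|+2.$$
There are finitely many terms of bounded size over a finite set of free variables, so:

**(F)** *Only finitely many resource terms reach a given finite set in at most a given number of steps.*

The Taylor support is defined by
$$\mathcal T(x)=\{x\},\qquad \mathcal T(\lambda x.M)=\{\lambda x.s:s\in\mathcal T(M)\},\qquad \mathcal T(S)=\bigcup_{M\in S}\mathcal T(M),$$
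$$\mathcal T(MQ)=\{s[v_1,\dots,v_n]:s\in\mathcal T(M),\ n\ge0,\ v_i\in\mathcal T(Q)\}.$$

### Weights

The *spine* $\sigma(M)$ is the unique element of $\mathcal T(M)$ whose bags are all empty. Put $\ell(M)=|\sigma(M)|$, so that
$$\ell(x)=1,\qquad\ell(\lambda x.M)=\ell(MQ)=\ell(M)+1.$$

The β-steps $\xrightarrow{k}$ of *weight* $k$ are generated by five rules.

1. $(\lambda x.P)Q\xrightarrow{\ell(P)+2}P[Q/x]$.
2. If $M\xrightarrow{k}S$, then $\lambda x.M\xrightarrow{k+1}\lambda x.S$.
3. If $M\xrightarrow{k}S$, then $MQ\xrightarrow{k+1}SQ$.
4. If $Q\xrightarrow{k}Q'$, then $MQ\xrightarrow{k+\ell(M)+1}MQ'$.
5. If $M\xrightarrow{k}S$, then $M+R\xrightarrow{k}S+R$.

The *depth* of a step is its number of uses of rules 2–4.

A *spine step* uses only rules 1–3. A spine step $M\to S$ has weight $\ell(M)$. Since substitution does not shorten spines, it satisfies
$$\ell(M)\le\ell(N)+2\quad\text{for all }N\in S.\tag{2}$$
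We write $M\rightsquigarrow N$ when $N$ is a summand of the result of a spine step from $M$, and put
$$\nu(M)=\min\{\ell(N):M\rightsquigarrow^*N\}.$$

The *children* of $(\lambda x.P)QR_1\cdots R_m$ are the summands of $P[Q/x]R_1\cdots R_m$. Other simple terms have no children. Write $M\rightsquigarrow_wN$ if $N$ is a child of $M$. A *path* is a sequence of such weak head steps. These are spine steps, so $\nu$ is nondecreasing along paths.

The *immediate subterms* of $MQ$ are $M$ and the summands of $Q$; that of $\lambda x.M$ is $M$. Let $\mathrm{Cl}(S)$ be the least set of simple terms that contains the summands of $S$ and is closed under children and immediate subterms.

Here is the full form of Theorem A.

**Theorem 1.** *For a sum $S$, the following are equivalent.*

- (i) *$S$ is finitary.*
- (ii) *For each $k$ there is $b$ such that every reduction from $S$ has at most $b$ steps of weight $\le k$.*
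- (iii) *In every infinite reduction from $S$, the weights tend to infinity.*
- (iv) *Along every infinite path starting in $\mathrm{Cl}(S)$, $\nu$ tends to infinity.*

For example, all steps from $\Omega$ have weight 4, whereas the successive steps from $\Omega_3$ have weights $5,6,7,\dots$

## 3. Five lemmas

### Pulling approximants back

To count steps we use approximants with ordered bags that remember which summands they come from. They are a form of the rigid approximants of [TAO, OV]. Fix an enumeration of each sum and define
$$\mathcal A(x)=\{x\},\qquad\mathcal A(\lambda x.M)=\mathcal A(M),\qquad\mathcal A(MQ)=\mathcal A(M)\times\mathcal A(Q)^*,$$
$$\mathcal A(M_1+\dots+M_n)=\mathcal A(M_1)\sqcup\dots\sqcup\mathcal A(M_n),$$
where $^*$ denotes finite lists.

Each $\alpha\in\mathcal A(S)$ determines a resource term $\bar\alpha\in\mathcal T(S)$: restore the abstractions and turn lists into bags. This map is onto and has finite fibres. The lists in $\alpha$ order the variable occurrences of $\bar\alpha$ from left to right.

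**Lemma 2.** *There is a bijection between $\mathcal A(S[Q/x])$ and the tuples $(\alpha,\beta_1,\dots,\beta_n)$ such that $\alpha\in\mathcal A(S)$, $x$ occurs free $n$ times in $\bar\alpha$, and $\beta_i\in\mathcal A(Q)$. The resource term corresponding to such a tuple is $\bar\alpha$ with its $i$-th occurrence of $x$ replaced by $\bar\beta_i$.*

*In particular, $u\langle V/x\rangle\subseteq\mathcal T(S[Q/x])$ whenever $u\in\mathcal T(S)$ and $V$ is a bag over $\mathcal T(Q)$.*

*Proof.* Products distribute over disjoint unions. So $\mathcal A(\lambda y.S)\cong\mathcal A(S)$ and $\mathcal A(SR)\cong\mathcal A(S)\times\mathcal A(R)^*$ hold also when $S$ is a sum, compatibly with the underlying resource terms.

Now use induction on $S$. Variables, abstractions and sums are immediate. For an application, the list $\beta_1,\dots,\beta_n$ splits uniquely into consecutive blocks of the required lengths: one for the function and one for each member of the argument list. Apply the induction hypothesis to each block. ∎

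**Lemma 3.** *If $S\xrightarrow{k}S'$, there are an injection $\pi:\mathcal A(S')\to\mathcal A(S)$ and an element $\rho\in\mathcal A(S)$ such that:*

- (a) *$\overline{\pi\alpha}\ge\bar\alpha$ for all $\alpha$, and the inequality is strict if the step is a spine step;*
- (b) *$|\bar\rho|=k$, and $\pi\alpha=\rho$ implies $|\bar\alpha|<k$.*

*Proof.* We use induction on the derivation of the step.

For rule 1, identify $\mathcal A(P[Q/x])$ with the tuples of Lemma 2. Send a tuple to $(\alpha,(\beta_1,\dots,\beta_n))\in\mathcal A((\lambda x.P)Q)$. This map is injective, and the image reduces to the original in one resource step. Let $\rho$ be the element representing the spine of $(\lambda x.P)Q$. Then (b) holds because $\pi$ strictly increases size.

For the other rules, let $\pi_0,\rho_0$ be given by the premise.

- Rule 2: keep $\pi_0$ and $\rho_0$.
- Rule 3: take $\pi=\pi_0\times\mathrm{id}$ and $\rho=(\rho_0,())$.
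- Rule 4: apply $\pi_0$ to each member of the argument list, and take $\rho=(\alpha_0,(\rho_0))$, where $\bar\alpha_0=\sigma(M)$.
- Rule 5: take $\pi=\pi_0\sqcup\mathrm{id}$ and $\rho=\rho_0$.

In each case injectivity and (a) are inherited, and $|\bar\rho|$ grows by the same amount as the weight. A preimage of $\rho$ is a preimage of $\rho_0$ placed in the same context, which gives (b). ∎

### Standardization

Write $t\mapsto_wt'$ for a step that contracts the displayed redex of $t=(\lambda x.u)VW_1\cdots W_m$. Write $t\succeq s$ in the following three cases:

- $t=s$ is a variable;
- $t=\lambda x.t_0$ and $s=\lambda x.s_0$, with $t_0\ge s_0$;
- $t=t_0[t_1,\dots,t_n]$ and $s=s_0[s_1,\dots,s_n]$, with $t_i\ge s_i$ for all $i$.

Clearly $t\succeq s$ implies $t\ge s$. The next lemma uses the permutation argument of [E, Lemma 5].

**Lemma 4.** *If $t\in\mathcal T(M)$ and $t\ge s$, there are $n$, $t'$ and $M'$ with*
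$$t\mapsto_w^nt',\qquad M\rightsquigarrow_w^nM',\qquad t'\in\mathcal T(M'),\qquad t'\succeq s.$$

*Proof.* We use induction on $|t|$. Fix a reduction from $t$ to $s$. If $t$ is an abstraction or has the form $xW_1\cdots W_m$, no step occurs at the root, so $t\succeq s$.

Otherwise $t=(\lambda x.u)V\vec W$. Until the displayed redex is contracted, every step is inside $u$, $V$ or $\vec W$. If it is never contracted, again $t\succeq s$. In the remaining case
$$t\ \ge\ (\lambda x.u')V'\vec W'\ \mapsto\ r'\vec W'\ \ge\ s,$$
where the first reduction is componentwise and $r'\in u'\langle V'/x\rangle$.

The first reduction matches the occurrences of $x$ in $u$ bijectively with those in $u'$, and the elements of $V$ with those of $V'$. So the assignment that produces $r'$ determines some $r\in u\langle V/x\rangle$. Replaying the same steps gives $r\ge r'$. Thus $t\mapsto_wr\vec W\ge s$.

Since $t\in\mathcal T(M)$, we have $M=(\lambda x.P)Q\vec R$. By Lemma 2, $r\vec W\in\mathcal T(N)$ for a child $N$ of $M$. Apply the induction hypothesis to $r\vec W$. ∎

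**Lemma 5.** *Let $M$ be a simple term.*

- (a) *$\nu(M)=\min\{|s|:\mathcal T(M)\cap{\uparrow}s\ne\emptyset\}$.*
- (b) *Some path from $M$ reaches either a variable, or a term $\lambda x.M_0$ or $M_0Q$ with $\nu(M_0)<\nu(M)$.*

*Proof.* If $M\rightsquigarrow^*N$, Lemma 3 gives $t\in\mathcal T(M)$ with $t\ge\sigma(N)$. So the minimum in (a) is at most $\nu(M)$.

Conversely, let $t\in\mathcal T(M)$ and $t\ge s$. We prove $\nu(M)\le|s|$ by induction on $|s|$. Take $M'$ and $t'$ from Lemma 4. If $M'$ is a variable, then $\nu(M)=1$. Otherwise $M'$ is $\lambda x.M_0$ or $M_0Q$, and $t_0\ge s_0$ for the corresponding components of $t'$ and $s$, with $t_0\in\mathcal T(M_0)$. Rules 2 and 3 and the induction hypothesis give
$$\nu(M)\le\nu(M')\le1+\nu(M_0)\le1+|s_0|\le|s|.$$
This proves (a). Taking $|s|=\nu(M)$ in the same argument proves (b). ∎

### Infinite paths absorb spine steps

**Lemma 6.** *Let $M_0\rightsquigarrow_wM_1\rightsquigarrow_w\cdots$ be an infinite path, and let $M_0\to S$ be any spine step. Then $N\rightsquigarrow_w^*M_i$ for some $N\in S$ and some $i$.*

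*Proof.* We first note that spine steps are stable under substitution. Let $P\to S_0$ be a spine step of depth $p$, and write $P[Q/x]=\sum_jP_j$. Then there are spine steps $P_j\to S_j$ of depth $p$ with $\sum_jS_j=S_0[Q/x]$. For rule 1 this follows from (1), and rules 2 and 3 preserve it by linearity.

Now use induction on the depth of $M_0\to S$. Write $M_0=(\lambda x.P)QR_1\cdots R_m$. If the step contracts the displayed redex, then $M_1\in S$.

Otherwise the step comes from a spine step $P\to S_0$ of some depth $p$. It has depth $m+2+p$, and $S=(\lambda x.S_0)Q\vec R$. In the notation above, $M_1=P_j\vec R$ for some $j$, and $M_1\to S_j\vec R$ is a spine step of depth $m+p$. By induction, some $N'\in S_j\vec R$ has a path to some $M_i$. As a summand of $S_0[Q/x]\vec R$, the term $N'$ is a child of some $N\in S$. ∎

## 4. Proof of Theorem 1

**(i) ⇒ (ii).** Fix $k$. For any sum $R$ define
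$$\mathcal A_k(R)=\{\alpha\in\mathcal A(R):\bar\alpha\ge s\text{ for some }s\text{ with }|s|\le k\},\qquad\Phi_k(R)=\sum_{\alpha\in\mathcal A_k(R)}|\bar\alpha|.$$
Only finitely many $s$ are relevant, because their free variables are among those of $R$. Since $S$ is finitary and $\alpha\mapsto\bar\alpha$ has finite fibres, $\Phi_k(S)$ is finite.

Consider a step $R\to R'$ with $\Phi_k(R)$ finite. The injection $\pi$ of Lemma 3 maps $\mathcal A_k(R')$ into $\mathcal A_k(R)$ and does not decrease size. So $\Phi_k(R')\le\Phi_k(R)$.

If the step has weight at most $k$, then $\rho\in\mathcal A_k(R)$. Either $\rho$ is outside the image of $\pi$, or it is the image of a smaller element. In both cases $\Phi_k(R')<\Phi_k(R)$. Hence (ii) holds with $b=\Phi_k(S)$.

**(ii) ⇒ (iii)** is immediate.

**(iii) ⇒ (iv).** Property (iii) passes to summands and reducts. It also passes to immediate subterms, because a reduction of such a subterm lifts to the whole term with all weights shifted by a constant. So every member of $\mathrm{Cl}(S)$ satisfies (iii).

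Call a simple term *$k$-persistent* if it starts an infinite path on which $\nu\le k$. Suppose (iv) fails. Since $\nu$ is nondecreasing along paths, some $M\in\mathrm{Cl}(S)$ is $k$-persistent for some $k$.

A term with a path to a $k$-persistent term is itself $k$-persistent. So, by Lemma 6, the result of any spine step from a $k$-persistent term has a $k$-persistent summand. Therefore:

(∗) *If a sum has a $k$-persistent summand, it still has one after a spine step in any of its summands.*

Let $R$ be a sum with a $k$-persistent summand $M_0$. Then $M_0$ has a child $M_1$ with $\nu(M_1)\le k$, so there is a nonempty sequence
$$M_0\rightsquigarrow_wM_1\rightsquigarrow^*N\quad\text{with}\quad\ell(N)\le k.$$
Perform these spine steps in $R$, keeping all other summands. By (2), the last step has weight at most $k+2$. By (∗), the resulting sum again has a $k$-persistent summand.

Starting from $R=M$ and repeating, we obtain a single reduction with infinitely many steps of weight at most $k+2$. This contradicts (iii) for $M$.

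**(iv) ⇒ (i).** We prove by induction on $|s|$ that $\mathcal T(M)\cap{\uparrow}s$ is finite for every $M\in\mathrm{Cl}(S)$.

Consider the finite paths from $M$ whose last term satisfies $\nu\le|s|$. They form a finitely branching tree, since $\nu$ is nondecreasing. By (iv) this tree has no infinite branch, so it is finite by König's lemma.

Given $t\in\mathcal T(M)\cap{\uparrow}s$, take $n,t',M'$ from Lemma 4. By Lemma 5(a), $\nu(M')\le|s|$, so the path to $M'$ is in the tree. Hence $n$ is bounded independently of $t$, and there are finitely many possible $M'$.

The immediate subterms of each $M'$ lie in $\mathrm{Cl}(S)$, and the components of $s$ are smaller than $s$. By induction, only finitely many $t'\in\mathcal T(M')$ satisfy $t'\succeq s$. By (F), there are finitely many $t$. ∎

### The case of normal tests

The same lemmas settle Taylor normalizability. This case is simpler, and is close to the description of normal forms by Böhm trees with possibly infinite coefficients in [TAO].

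A *head path* is defined like a path, except that steps may also occur under the leading abstractions. A *head normal form* is a term $\lambda\vec x.yQ_1\cdots Q_m$. Let $\mathrm H(S)$ be the least set containing the summands of $S$ with the following property: if a head path leads from a member to $\lambda\vec x.yQ_1\cdots Q_m$, then the summands of all the $Q_i$ are members.

**Proposition 7.** *$S$ is Taylor normalizable if and only if, for each $M\in\mathrm H(S)$ and each $s$, the head paths from $M$ to head normal forms with spine $s$ have bounded length.*

*Proof.* Taylor normalizability passes to summands of reducts by Lemma 3. It passes from $\lambda\vec x.yQ_1\cdots Q_m$ to a summand of $Q_i$, by placing approximants and tests in the context $\lambda\vec x.y[\,]\cdots[-]\cdots[\,]$. So if $S$ is Taylor normalizable, so is each $M\in\mathrm H(S)$.

Suppose a head path of length $n$ leads from such an $M$ to a head normal form with spine $s$. Then $s$ is normal, and Lemma 3(a) gives $t\in\mathcal T(M)\cap{\uparrow}s$ with $|t|\ge n$. Hence $n$ is bounded.

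For the converse, we use induction on a normal term $s=\lambda\vec x.yV_1\cdots V_m$, for all $M\in\mathrm H(S)$ at once. Let $t\in\mathcal T(M)\cap{\uparrow}s$. A head redex of $t$ must be contracted on the way to $s$, and this contraction can be moved first, as in Lemma 4.

Iterating, $t$ reduces in $n$ steps to some $t'=\lambda\vec x.yU_1\cdots U_m\in\mathcal T(M')$, where $U_i$ reduces elementwise to $V_i$ and $M'$ ends a head path of length $n$ from $M$. The spine of $M'$ is determined by $s$. So $n$ is bounded and there are finitely many $M'$. By induction there are finitely many $t'$, and (F) concludes. ∎

## 5. Guarded System F: proof of Theorem B

We add Nakano's later modality $\bullet$ and guarded recursive types [N] to Ehrhard's system. Judgments carry a time index, as in [KB]. The indexed reducibility method below is standard for deterministic guarded calculi; see [N, S, CD]. We give the argument for terms with sums.

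Types are
$$A,B::=\varphi\mid A\to B\mid\forall\varphi.A\mid\bullet A\mid\mu\varphi.A.$$
In $\mu\varphi.A$, every free occurrence of $\varphi$ in $A$ must lie under a $\bullet$ and also inside an arrow, on either side.

Contexts consist of declarations $x:_jA$, and judgments are $\Gamma\vdash_iM:A$, with $i,j\in\mathbb N$. The rules are:

- (var) $\Gamma\vdash_ix:A$ if $x:_jA$ is in $\Gamma$ and $j\le i$.
- (abs) From $\Gamma,x:_iA\vdash_iM:B$ infer $\Gamma\vdash_i\lambda x.M:A\to B$.
- (app) From $\Gamma\vdash_iM:A\to B$, and $\Gamma\vdash_iN:A$ for all $N\in Q$, infer $\Gamma\vdash_iMQ:B$.
- (∀) The usual Curry-style introduction and elimination rules, at a fixed index.
- (•) From $\Gamma\vdash_{i+1}M:A$ infer $\Gamma\vdash_iM:\bullet A$ (introduction), and conversely (elimination).
- (μ) From $\Gamma\vdash_iM:A[\mu\varphi.A/\varphi]$ infer $\Gamma\vdash_iM:\mu\varphi.A$ (introduction), and conversely (elimination).

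Ehrhard's system is the fragment without $\bullet$ and $\mu$, with all indices 0. *Typable* means typable in some context, at some index and type.

**Lemma 8.** *Typable terms are closed under immediate subterms and children.*

*Proof.* The claim about subterms is clear from the rules.

Weakening is admissible, and type substitution preserves derivations together with their shape. Moreover, $\Gamma\vdash_iM:A$ implies $\Gamma\vdash_{i+1}M:A$: raise all indices in the derivation by one, then lower those in $\Gamma$ again.

Induction on derivations now gives the substitution property: if $\Gamma,x:_jA\vdash_iP:B$ and $\Gamma\vdash_jN:A$ for all $N\in Q$, then $\Gamma\vdash_iP'\!:B$ for all $P'\in P[Q/x]$.

Next, $\Gamma\vdash_i\lambda x.P:A\to B$ implies $\Gamma,x:_iA\vdash_iP:B$. To see this, note that a derivation ends with (abs) followed by a chain of introductions and eliminations of $\forall,\bullet,\mu$. Choose one with the shortest chain. If the chain is nonempty, it starts with an introduction and ends with an elimination, since the types at both ends are arrows. So some introduction is immediately followed by an elimination, necessarily of the same connective. This pair can be removed, using type substitution in the case of $\forall$. Hence the chain is empty.

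Finally, each child of a term has all the typings of that term, by induction on the derivation. The only case not immediate from the induction hypothesis is (app) with an abstraction as function. It follows from the last two paragraphs. ∎

**Lemma 9.** *A typable term has no infinite path.*

*Proof.* Call a set of simple terms *saturated* if it contains every non-abstraction all of whose children it contains. A saturated set contains all variables. A *candidate* is a decreasing family $X=(X_n)_{n\in\mathbb Z}$ of saturated sets such that $X_n$ contains all simple terms when $n\le0$.

Let $W$ be the candidate whose positive levels consist of the terms with no infinite path. Write $Q\subseteq X_n$ when all summands of $Q$ are in $X_n$. For an assignment $\xi$ of candidates to type variables, define
$$[\varphi]^\xi=\xi(\varphi),\qquad[\bullet A]^\xi_n=[A]^\xi_{n-1},\qquad[\forall\varphi.A]^\xi_n=\bigcap_X[A]^{\xi,\varphi:=X}_n,$$
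$$[A\to B]^\xi_n=\{M\in W_n:MQ\in[B]^\xi_m\text{ for all }m\le n\text{ and all }Q\subseteq[A]^\xi_m\}.$$
Let $[\mu\varphi.A]^\xi$ be the unique candidate $X$ with $X=[A]^{\xi,\varphi:=X}$.

These definitions are justified by proving three facts together, by induction on $A$:

- $[A]^\xi$ is a candidate;
- its level $n$ depends only on the levels $\le n$ of $\xi$;
- that level depends only on the levels $<n$ of $\xi(\varphi)$, if all free occurrences of $\varphi$ are under a $\bullet$.

For arrows, saturation holds because, when $M$ is not an abstraction, the children of $MQ$ are the terms $NQ$ with $N$ a child of $M$. For $\mu$, iterate $X\mapsto[A]^{\xi,\varphi:=X}$ from any candidate. By the third fact, level $n$ is constant after $n$ iterations and is independent of the starting point. This gives the unique fixed point, which inherits all three facts. The other cases are immediate. Induction on $A$ also gives $[A[B/\varphi]]^\xi=[A]^{\xi,\varphi:=[B]^\xi}$.

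*Claim.* Let $\Gamma\vdash_iM:A$ and $n\in\mathbb Z$. Let $\theta$ be a substitution of sums with $\theta(x)\subseteq[B]^\xi_{n-j}$ for each $x:_jB$ in $\Gamma$. Then $M\theta\subseteq[A]^\xi_{n-i}$.

We use induction on the derivation. Rule (var) holds because candidates decrease. Rules (app), (∀), (•) and (μ) follow from the definitions and the substitution identity for types.

For (abs), with conclusion $\lambda x.M:A\to B$, take $x$ fresh and $P\in M\theta$. The abstraction $\lambda x.P$ lies in every $W_n$. Let $m\le n-i$ and $Q\subseteq[A]^\xi_m$. The induction hypothesis at $m+i\le n$ gives $P[Q/x]\subseteq[B]^\xi_m$. By saturation, $(\lambda x.P)Q\in[B]^\xi_m$. This proves the claim.

Take $\xi$ constantly equal to $W$, and $\theta$ the identity. A term of type $A$ then belongs to $[A]^\xi_n$ for every $n$.

Write $A$ as a prefix of $\forall$, $\mu$ and $\bullet$, with $b$ occurrences of $\bullet$, followed by an arrow or a variable $C$. If $C$ is a variable, it is not bound by $\mu$, since it is not inside an arrow. Instantiate each $\forall$ of the prefix by $W$, and use the fixed-point equation for each $\mu$. For the resulting assignment $\xi'$ we get
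$$[A]^\xi_{b+1}\subseteq[C]^{\xi'}_1\subseteq W_1.\qquad∎$$

**Proof of Theorem B.** By Lemmas 8 and 9, no infinite path starts in $\mathrm{Cl}(M)$. So condition (iv) of Theorem 1 holds. ∎

**Example.** As in [N], the combinator $Y=\lambda f.(\lambda x.f(xx))(\lambda x.f(xx))$ has type $(\bullet A\to A)\to A$, with $x$ of type $\bullet\mu\varphi.(\bullet\varphi\to A)$. Put
$$\mathsf U=\mu\varphi.(\psi\to\bullet\varphi).$$
In the context $z:_0\mathsf U$, the term
$$Y(\lambda u.z+\lambda u.\lambda y.u+\lambda u.\lambda y.\lambda y'.u)$$
has type $\mathsf U$, so it is finitary. It is neither pure nor normalizing. It reaches every $\lambda y_1\dots y_n.z$, along a Fibonacci number of head paths.

## 6. Depth does not suffice: proof of Theorem C

We construct a term that returns to the root infinitely often, while its spines necessarily grow. Fix a variable $z$, and write $Mz^j$ for $M$ applied successively to $j$ copies of $z$. With fresh bound variables, put
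$$I=\lambda v.v,\qquad K^+=\lambda v.K(\lambda y.v),\qquad G^\sharp=\lambda c.\lambda u.G\,c^+(uz),$$
$$B_X=\lambda g.\,g\,I\,(XXg^\sharp z),\qquad D=\lambda d.B_d.$$

All these terms are pure, so paths are deterministic. The steps are:
$$DDG\rightsquigarrow_wB_DG\rightsquigarrow_wG\,I\,(DDG^\sharp z),\tag{3}$$
$$G^\sharp KU\rightsquigarrow_w(\lambda u.GK^+(uz))U\rightsquigarrow_wGK^+(Uz),\qquad IKU\rightsquigarrow_wKU,\tag{4}$$
$$K^+U\rightsquigarrow_wK(\lambda y.U),\qquad IU\rightsquigarrow_wU.\tag{5}$$

Let $G_0=I$, $G_{m+1}=G_m^\sharp$ and $C_m=DDG_m$. By (3)–(5),
$$C_m\rightsquigarrow_w^+Z_m:=\lambda y_1\dots y_m.\,C_{m+1}z^{m+1},\tag{6}$$
and every term before $Z_m$ on this path is an application.

Consequently, the path from $C_mz^j$ ends in an abstraction if $j<m$, and reaches $C_{m+1}z^{j+1}$ if $j\ge m$. When $j=m\ge1$, the last of these steps is at the root. So the path from $C_0$ has infinitely many root steps.

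We prove that $C_0$ satisfies condition (iv).

**The infinite paths in $\mathrm{Cl}(C_0)$.** Restrict the metavariables by the following grammar, where $x$ is any variable and $y$ is not free in $U$:
$$X::=x\mid D,\qquad K::=x\mid I\mid K^+,\qquad G::=x\mid I\mid G^\sharp,$$
$$U::=x\mid XXG\mid Uz\mid\lambda y.U.$$
Let $\mathcal V$ consist of the terms $Hz^j$, where $j\ge0$ and $H$ has one of the forms
$$U,\qquad B_DG,\qquad GKU,\qquad(\lambda u.GK(uz))U,\qquad KU.$$
Let $\mathcal O$ consist of the terms
$$K,\qquad G,\qquad D,\qquad B_X,\qquad XX,\qquad GK,\qquad\lambda u.GK(uz).$$

By the definitions, $\mathcal V\cup\mathcal O$ is closed under immediate subterms. The set $\mathcal V$ is closed under children, by (3)–(5) and the erasing step $(\lambda y.U)z\rightsquigarrow_wU$. Paths from $\mathcal O$ stay in $\mathcal O$ and have length at most one. So every infinite path starting in $\mathrm{Cl}(C_0)$ lies in $\mathcal V$.

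Such a path reaches a term of the form $U$, because (4) shortens $G$ and (5) shortens $K$. Erasing steps decrease size, so it then reaches some $DDGz^j$. If $G$ were built from a variable, (3) and (4) would bring that variable to the head and the path would stop. Hence $G=G_m$ for some $m$, and the path visits $C_{m+i}z^{j+i}$ for all $i$.

**The growth of $\nu$.** Let $\mathcal F_k$ consist of the terms
$$(\lambda y_1\dots y_a.\,Hz^j)z^b,$$
where $a,b\ge0$, $j\ge k$, the $y_i$ are fresh, and $H$ precedes $Z_m$ on the path (6) for some $m\ge k$.

The set $\mathcal F_k$ is closed under children. If $a,b>0$, the step decreases both by one. If $a>0=b$, there is no child. If $a=0$, the step advances $H$ along (6); when $H$ becomes $Z_m$, the result is
$$(\lambda y_1\dots y_m.\,C_{m+1}z^{m+1})z^{j+b}\in\mathcal F_k.$$

No variable belongs to $\mathcal F_k$. For $k\ge1$, the body or function part of a member of $\mathcal F_k$ belongs to $\mathcal F_{k-1}$. By Lemma 5(b) and induction on $k$, we have $\nu>k$ on $\mathcal F_k$.

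Every infinite path starting in $\mathrm{Cl}(C_0)$ enters every $\mathcal F_k$. So (iv) holds, and $C_0$ is finitary. ∎

## 7. Complexity: proof of Theorem D

A sum $S$ is finitary exactly when
$$\forall s\ \exists b\ \forall t\quad\big(t\in\mathcal T(S)\text{ and }t\ge s\big)\Rightarrow|t|\le b.$$
The matrix is decidable, so this is a $\Pi^0_3$ property. The same applies with $s$ restricted to normal terms.

For hardness we use two standard facts.

- Every $\Pi^0_3$ set has the form $\mathcal P=\{e:\text{for each }k,\text{ only finitely many }m\text{ satisfy }\mathcal R(e,k,m)\}$, with $\mathcal R$ primitive recursive [R].
- Every primitive recursive function is representable on Church numerals by a term of System F [GLT].

Using Cantor pairing, put $h(n)=k$ if $n=\langle k,m\rangle$ and $\mathcal R(e,k,m)$ holds, and $h(n)=n$ otherwise. Then $h(n)\le n$, and $e\in\mathcal P$ if and only if $h(n)\to\infty$.

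From $e$ we compute a closed pure term $F:\mathsf{Nat}\to\mathsf{Nat}$ that represents $n\mapsto n-h(n)$. Let $\mathsf 0$ be the Church zero and $\mathsf s=\lambda nfx.f(nfx)$. Define
$$P=\lambda n.\,n\,I\,\big(F\,n\,(\lambda u.\lambda y.u)\,z\big),$$
$$D_1=\lambda d.P,\qquad D_2=\lambda d.\lambda n.\,dd(\mathsf sn)z,\qquad D=D_1+D_2,$$
$$L(N,j)=D_2DNz^j,\qquad M_e=L(\mathsf 0,0).$$

Let $N$ range over the iterated successors $\mathsf s^q\mathsf 0$ and $\mathsf s^qx$, with $x$ a variable. The paths from $L(N,j)$ fork into two branches. One reaches $L(\mathsf sN,j+1)$, and the other reaches the pure term $P(\mathsf sN)z^{j+1}$. All intermediate terms are applications. Moreover,
$$P(\mathsf s^q\mathsf 0)=_\beta\lambda y_1\dots y_{q-h(q)}.z,\qquad P(\mathsf s^qx)=_\beta x\,I\,(\cdots).\tag{7}$$

**If $e\notin\mathcal P$, then $M_e$ is not Taylor normalizable.** There is $k$ with $h(q)=k$ for infinitely many $q\ge1$. For each such $q$, a path of length at least $q$ leads from $M_e$ to $P(\mathsf s^q\mathsf 0)z^q$. By (7), this pure term is convertible to $zz^k$. So its head reduction ends in a head normal form with spine $\sigma(zz^k)$. Proposition 7 applies.

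**If $e\in\mathcal P$, then $M_e$ is finitary.** Declare all free variables at index 0 with type $\forall\varphi.\varphi$. Then $N:\mathsf{Nat}$ and $\lambda u.\lambda y.u:\mathsf U\to\mathsf U$, so $PN:\mathsf U$ at index 0. If $H:\mathsf U$ at index $i$, then $Hz:\mathsf U$ at index $i+1$. Hence all the terms $PNz^j$ are typable, as are $N$, $P$ and $D_1$.

Let $X$ range over $xx$, $D_1D$ and $D_2D$, and put $E_X=\lambda n.X(\mathsf sn)z$. By Lemma 8 and the definitions, the typable terms together with
$$D_2,\qquad X,\qquad E_X,\qquad XNz^j,\qquad E_XNz^j$$
form a set closed under children and immediate subterms. This set contains $\mathrm{Cl}(M_e)$.

By Lemma 9, an infinite path never meets a typable term. So an infinite path starting in $\mathrm{Cl}(M_e)$ visits $L(\mathsf s^qN_0,q+\delta)$ for all large $q$. Here $\delta\in\mathbb Z$ is fixed, and $N_0$ is $\mathsf 0$ or a variable.

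Fix $k$. Choose $q$ so large that $q+\delta\ge k$ and $h(r)+\delta\ge k$ for all $r>q$. Put $H=L(\mathsf s^qN_0,q+\delta-k)$. The side branches from $H$ lead to the pure terms
$$P(\mathsf s^rN_0)z^{r+\delta-k}\qquad(r>q).$$
By (7), each is convertible to a variable applied to zero or more arguments. By the Church–Rosser theorem, none reduces to an abstraction. So no path from $H$ reaches an abstraction.

For any $H$ with this last property, every term on a path from $Hz^k$ has the form $H'z^k$, where $H'$ has the same property. Lemma 5(b) and induction on $k$ give $\nu(Hz^k)>k$. In our case $Hz^k=L(\mathsf s^qN_0,q+\delta)$, so $\nu$ tends to infinity along the path. Condition (iv) holds.

Finitary terms are Taylor normalizable. Therefore $e\mapsto M_e$ reduces $\mathcal P$ to both sets. ∎
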